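\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex plus -1ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\TS}{TS}
\newcommand{\eend}{\mathcal{E}nd}
\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BA}{\mathbb{A}}
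\newcommand{\BV}{\mathbb{V}}
\newcommand{\hh}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\az}{\mathscr{A}}
\newcommand{\ah}{\mathscr{H}}
\newcommand{\as}{\mathscr{S}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\EE}{\mathfrak{G}}
\newcommand{\hreg}{\mathfrak{h}^{\mathrm{reg}}}
\newcommand{\tw}{^{(1)}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\sminus}{\smallsetminus}

\begin{document}

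\centerline{\Large\bf Localization of Cherednik algebras}
\vskip 4pt
\centerline{\Large\bf on Hilbert schemes at every prime}
\vskip 10pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine exactly when derived localization holds for the rational Cherednik algebra $\hh_c$ of type $\mathbf A_{n-1}$ in characteristic $p$. For every prime $p$ and every $c\in\BF_p$, we realize $\hh_c$ as the derived global sections of an Azumaya algebra on the Hilbert scheme of $n$ points in the plane. The global sections functor is a derived equivalence if and only if $p>n$, with no condition on $c$. For the spherical algebra, and for any $p$, it is an equivalence if and only if $a+bc\neq0$ in $\BF_p$ for all integers $1\le a<b\le n$. This is the case $N=1$ of a criterion for the Cherednik--Schur algebras attached to $GL_N$. The earlier theorems of Bezrukavnikov--Finkelberg--Ginzburg and Bezrukavnikov--Etingof assume that $p$ is sufficiently large.
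\end{abstract}

\centerline{\bf Table of Contents}
\begin{center}\footnotesize
\begin{tabular}{rl}
1.&\texttt{Introduction}\\
2.&\texttt{Cherednik and Cherednik-Schur algebras}\\
3.&\texttt{The Hilbert scheme in arbitrary characteristic}\\
4.&\texttt{The Harish-Chandra isomorphism}\\
5.&\texttt{Azumaya algebras on the Hilbert scheme}\\
6.&\texttt{Aspherical parameters}\\
7.&\texttt{The localization theorems}
\end{tabular}
\end{center}

\section{Introduction}

\subsection{}
Fix an integer $n\ge2$, a prime $p$ and an algebraic closure $\k$ of $\BF_p$. For $c\in\BF_p$, let $\hh_c$ be the rational Cherednik algebra of $W=S_n$ over $\k$, with parameters $t=1$ and $c$. Let $X$ be the Hilbert scheme of $n$ points in $\BA^2$ and $X\tw$ its Frobenius twist.

Bezrukavnikov, Finkelberg and Ginzburg discovered that $\hh_c$ can be localized on $X\tw$. Their main result \cite[Theorem 1.3.2]{BFG} starts from a rational number $c\ge0$ outside $\frac12+\Z$. For $p$ greater than an unspecified constant $d(c)$, it gives an Azumaya algebra on $X\tw$ that has global sections $\hh_c$ and is derived equivalent to $\hh_c$. Bezrukavnikov and Etingof \cite{BE} removed the condition on half-integers. They also identified the global sections of the spherical Azumaya algebra for all $c$, provided $p\gg n$. These papers, like later work such as \cite{Lo2}, proceed by reduction from characteristic zero to large characteristic.

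\subsection{}
Our first theorem removes all conditions on $c$ and gives the optimal condition on $p$. The symbol $\mathrm{Mod}$ stands for finitely generated, or coherent, left modules.

\begin{theorem}\label{main1}
For every prime $p$ and every $c\in\BF_p$, there is an Azumaya algebra $\ah_c$ of degree $n!\,p^n$ on $X\tw$ with the following properties.

{\sf(i)} $\Gamma(X\tw,\ah_c)\cong\hh_c$, and $H^i(X\tw,\ah_c)=0$ for $i>0$.

{\sf(ii)} If $p>n$, then $\RG:D^b(\ah_c\Mod)\to D^b(\hh_c\Mod)$ is an equivalence, with inverse $\ah_c\otimes^L_{\hh_c}(-)$.

{\sf(iii)} If $p\le n$, then $\RG$ is not an equivalence. In fact, $\hh_c$ is then not derived equivalent to any Azumaya algebra on a smooth variety.
\end{theorem}

\subsection{}
For the spherical algebra the answer depends on $c$. It is natural to put this algebra in a family. For $N\ge1$, let $W$ permute the factors of $E_N=(\k^N)^{\otimes n}$, and define the {\em Cherednik--Schur algebra}
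$$\sS_{c,N}=\End_{\hh_c}(\hh_c\otimes_{W}E_N)^{\mathrm{opp}}.$$
Its characteristic zero version appears in \cite{Ka}. The algebra $\sB_c=\sS_{c,1}$ is the spherical algebra. If $p>n$, it equals $\e\hh_c\e$, where $\e\in\k[W]$ is the symmetrizer.

\begin{theorem}\label{main2}
For every prime $p$, every $c\in\BF_p$ and every $N\ge1$, there is an Azumaya algebra $\as_{c,N}$ of degree $(Np)^n$ on $X\tw$ with global sections $\sS_{c,N}$ and no higher cohomology, for which the following are equivalent:

{\sf(a)} $\RG:D^b(\as_{c,N}\Mod)\to D^b(\sS_{c,N}\Mod)$ is an equivalence;

{\sf(b)} $\sS_{c,N}$ has finite homological dimension;

{\sf(c)} $a+bc\ne0$ in $\BF_p$ for all positive integers $a,b$ with $Na<b\le n$.
\end{theorem}

Condition (c) is empty for $N\ge n$, so localization then holds for all $p$ and $c$. At the other extreme, $\as_{c,1}$ is the Azumaya algebra $\az_c$ obtained in \cite{BFG} by Hamiltonian reduction (see Remark \ref{normalization} for the labelling).

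\begin{corollary}\label{spherical}
The functor $\RG:D^b(\az_c\Mod)\to D^b(\sB_c\Mod)$ is an equivalence in exactly two cases:

{\sf(i)} $p>n$, and $c$ is not of the form $-a/b$ with $1\le a<b\le n$;

{\sf(ii)} $p=n$, and $c\in\{0,-1\}$.

\noindent For $p>n$, one has $\hh_c\e\hh_c=\hh_c$ if and only if $c$ is as in {\sf(i)}.
\end{corollary}

For example, if $c=u/v$ with $u\ge0$ and $v>0$, then any $p>n(u+v)$ will do.

\subsection{}
The splitting theorem of \cite{BFG} also extends to all primes. Let $\pi:X\to Y=(\BA^2)^n/W$ be the Hilbert--Chow map. For a closed point $\zeta\in Y\tw$, let $\wh Z_\zeta$ be the completion of $Z=\k[Y\tw]$ at $\zeta$, and put $\wh X_\zeta=X\tw\times_{Y\tw}\Spec\wh Z_\zeta$.

\begin{theorem}\label{main3}
The algebras $\ah_c$ and $\as_{c,N}$ split on $\wh X_\zeta$, for all $p,c,N,\zeta$. The category $D^b(\mathrm{Coh}\,\wh X_\zeta)$ is equivalent to $D^b(\hh_c\otimes_Z\wh Z_\zeta\Mod)$ if $p>n$, and to $D^b(\sS_{c,N}\otimes_Z\wh Z_\zeta\Mod)$ if condition {\sf(c)} holds.
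\end{theorem}

\subsection{}
We describe the proofs and their sources. In \cite{BFG}, the sheaf $\ah_c$ is obtained from $\az_c$ through a Morita equivalence between $\hh_c$ and $\e\hh_c\e$. This equivalence may fail, so we quantize a vector bundle on $X$ instead. In characteristic zero this was done for Haiman's Procesi bundle \cite{H} by Gordon and Losev \cite{GL}; see also \cite{Lo1}. For large $p$, Bezrukavnikov and Kaledin \cite{BK} obtain such a bundle by splitting an Azumaya algebra. In \S\ref{azumaya} we alternate these two operations. Starting from $\oo_X$, this produces bundles attached to $E_1,E_p,E_{p^2},\dots$. The starting point requires the vanishing of $H^{>0}(X,\oo_X)$ for all $p$. We prove it in \S\ref{hilb}, by combining the weight argument of Teleman \cite{Te}, cf.\ \cite{HL}, with good filtrations.

Over $\BC$, the set of $c$ with $\hh_c\e\hh_c\ne\hh_c$ was found in \cite{GS}, \cite{BE}, and its role in derived localization is explained in \cite{MN}. This accounts for Corollary \ref{spherical} when $p\gg n$. Dunkl \cite{Du} and Dunkl--Griffeth \cite{DG} recovered the same set from the norm of the invariant of least degree in a standard module. In \S\ref{aspherical} we adapt their idea to the Schur algebra over $\Z$, where it can be reduced modulo any prime.

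We do not consider $c\notin\BF_p$. For such $c$ the Hilbert scheme has to be replaced by a deformation.

\section{Cherednik and Cherednik--Schur algebras}

\subsection{Basic definitions.}
Put $\h=\BA^n$, $V=T^*\h=(\BA^2)^n$ and $Q=\h/W\cong\BA^n$. Let $\hreg\subset\h$ be the locus where $\delta=\prod_{i<j}(x_i-x_j)$ is invertible.

Let $R$ be a commutative ring and $c\in R$. The $R[\hbar]$-algebra $\hh_\hbar$ is generated by $W$, commuting elements $x_1,\dots,x_n$ and commuting elements $y_1,\dots,y_n$. The group $W$ permutes both families, and
\begin{equation}
[y_i,x_j]=\hbar c\,s_{ij}\quad(i\ne j),\qquad [y_i,x_i]=\hbar\Big(1-c\sum\nolimits_{j\ne i}s_{ij}\Big).
\end{equation}
This algebra is bigraded by $\deg x_i=(1,0)$, $\deg y_i=(0,1)$, $\deg\hbar=(1,1)$. We view bigradings as actions of $T=\mathbb G_m^2$. Throughout, a subscript $c$ in place of $\hbar$ denotes the specialization $\hbar=1$. The algebra $\hh_c$ retains the {\em Euler grading} $\deg x_i=1$, $\deg y_i=-1$. The Fourier automorphism $F$ fixes $W$ and $\hbar$, and sends $x_i\mapsto y_i$, $y_i\mapsto-x_i$.

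Write $\D$ for crystalline differential operators and $\D_\hbar$ for their Rees algebra. The Dunkl operators
$$y_i\longmapsto\hbar\partial_i-\hbar c\sum\nolimits_{j\ne i}(x_i-x_j)^{-1}(1-s_{ij})$$
define an embedding $\hh_\hbar\subset\D_\hbar(\hreg)\#W$, and the monomials $x^\alpha y^\beta w$ form an $R[\hbar]$-basis of $\hh_\hbar$. These facts from \cite{EG} hold over any $R$. Indeed, the relations can be checked in characteristic zero, and the symbols of the monomials are linearly independent over $R$.

\subsection{Permutation modules.}
A {\em Young permutation module} is a finite direct sum of modules $R[W/W']$, where the $W'$ are Young subgroups. Examples are $R[W]$ and $E_N=(R^N)^{\otimes n}$. This class is closed under tensor products. If $N\ge n$, each of its members is a direct summand of a finite sum of copies of $E_N$.

For a Young permutation module $E$, put
\begin{equation}\label{pbw}
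\sS_\hbar(E)=\End_{\hh_\hbar}(\hh_\hbar\otimes_WE)^{\mathrm{opp}}
=\Hom_W\big(E,\,R[\hbar]\otimes R[x]\otimes R[y]\otimes E\big).
\end{equation}
This algebra acts on $\Hom_W(E,L)$ for any $\hh_\hbar$-module $L$. We have $\sS_\hbar(R[W])=\hh_\hbar$ and $\sS_c(E_N)=\sS_{c,N}$. Put
$$\sM_\hbar=\hh_\hbar\otimes_WR,\qquad \sB_\hbar=\sS_\hbar(R)=\sM_\hbar^W,\qquad \sM_\hbar(E)=\Hom_W(E,\sM_\hbar).$$
Then $\sM_\hbar(E)$ is an $\sS_\hbar(E)$-$\sB_\hbar$-bimodule. All these spaces are invariants in permutation modules. Hence they are free over $R[\hbar]$ and commute with base change. Their reductions modulo $\hbar$ are
\begin{equation}\label{bars}
\ol\sS(E)=(\End E^*\otimes R[V])^W,\qquad \ol\sM(E)=(E^*\otimes R[V])^W.
\end{equation}

The Dunkl embedding identifies $\sM_\hbar$ with a submodule of $\D_\hbar(\hreg)$, on which $W$ acts by conjugation. It identifies $\sB_\hbar$ with a subalgebra, acting on $\sM_\hbar$ by right multiplication.

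\begin{lemma}\label{transfer}
Inside $\D_\hbar(\hreg)$ one has $R[\h]\subset\sM_\hbar\subset R[\h]\otimes_{R[Q]}\D_\hbar(Q)$.
\end{lemma}

\begin{proof}
It suffices to see that the right hand side is stable under the Dunkl operators. The divided differences act on its first factor. It is stable under left multiplication by $\hbar\partial_i$ because, by the chain rule, $\partial_i$ is an $R[\h]$-linear combination of vector fields on $Q$.
\end{proof}

\subsection{Homological dimension.}
From now on $R=\k$, unless we say otherwise.

\begin{prop}\label{gldim}
{\sf(i)} If $N\ge n$, then $\sS_{c,N}$ has finite homological dimension.

{\sf(ii)} If $p>n$, then $\hh_c$ has finite homological dimension.

{\sf(iii)} If $p\le n$, then $\Ext^i_{\hh_c}(\sM_c,\sM_c)\ne0$ for infinitely many $i$.
\end{prop}

\begin{proof}
In (i) and (ii) it suffices to treat the associated graded algebra for the filtration by total degree. In (ii) this is $\k[V]\#W$, and the claim is clear.

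In (i) it is $\Lambda=\TS^n(\End_C C^N)$. Here $C=\k[\BA^2]$, and $\TS^n$ denotes symmetric tensors over $\k$. The degree zero part $\Lambda_0$ is a Schur algebra, which has finite homological dimension \cite{Do1}. Simple graded $\Lambda$-modules are $\Lambda_0$-modules. It is therefore enough to find a finite projective resolution of $\Lambda_0$ over $\Lambda$.

For a $C$-module $K$, consider the right $\Lambda$-module $\Phi(K)=\TS^n(\Hom_C(C^N,K))$. The module $\Phi(C^m)$ is the direct sum of the modules $\bigotimes_i\TS^{n_i}\Hom_C(C^N,C)$ with $n_1+\dots+n_m=n$. At most $n\le N$ of the $n_i$ are nonzero, so each summand also occurs in $\Phi(C^N)=\Lambda$. Thus $\Phi(C^m)$ is projective.

Let $K_\bullet$ be the simplicial free $C$-module attached by the Dold--Kan correspondence to the Koszul resolution of $\k^N$, which has length $2$. The map $K_\bullet\to\k^N$ is a homotopy equivalence of simplicial vector spaces. As a vector space, $\Phi(K)$ is a functor of degree $n$ of the vector space $K$. Hence the normalized complex of $\Phi(K_\bullet)$ is a projective resolution of $\Phi(\k^N)=\Lambda_0$. It vanishes in degrees $>2n$, by \cite[Hilfssatz 4.23]{DP}.

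In (iii), the Ext group equals $H^i(W,\k[x]\otimes\k[y])$, since $\hh_c$ is free over $\k[W]$. It contains $H^i(W,\k)$, which is nonzero for infinitely many $i$ when $p$ divides $|W|$.
\end{proof}

\section{The Hilbert scheme in arbitrary characteristic}\label{hilb}

\subsection{Hamiltonian reduction.}\label{nakajima}
Let $G=GL_n$, $\g=\mathfrak{gl}_n$ and $\EE=\g\times\k^n$. Write points of $\BV=T^*\EE$ as $(A,B,v,\check v)$. The moment map is $\mu=[A,B]+v\check v$. Let $\BV^s$ be the open set where $v$ is cyclic for the pair $(A,B)$, and put $\mathfrak M=\mu^{-1}(0)\cap\BV^s$.

Nakajima's description of $X$ in \cite{Na} is valid for every $p$. Indeed, a matrix that commutes with $A,B$ and kills a cyclic vector is zero, so $\mu$ is smooth on $\BV^s$. On $\mu^{-1}(0)$ the commutator $[A,B]$ has rank $\le1$, so $A$ and $B$ are triangular in some basis \cite{Gu}. Thus $\check v f(A,B)v=-\tr(f(A,B)[A,B])=0$ for every noncommutative polynomial $f$. It follows that $\check v=0$ on the smooth scheme $\mathfrak M$. Hence $\mathfrak M\to X$ is the frame bundle of the tautological bundle. In particular, $X$ is symplectic and its canonical bundle is trivial.

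\subsection{Some open subsets.}\label{opens}
Let $U\subset Y$ be the set of cycles consisting of $n$ distinct points. In any characteristic, $X$ is irreducible, $\pi$ is projective and is an isomorphism over $U$, and $X\sminus U$ is an irreducible divisor \cite[\S\S7.3, 7.4]{BrK}. Since $Y$ is normal, $\k[X]=\k[V]^W$.

Let $X_x$ and $X_y$ be the open subsets of $X$ where $v$ is cyclic for $A$, respectively for $B$. Let $\EE^\circ\subset\EE$ be the locus where
$$\mathbf s(A,v)=\det(v,Av,\dots,A^{n-1}v)$$
is invertible. Companion matrices give an isomorphism $\EE^\circ\cong G\times Q$, defined over $\Z$. Hence $X_x=T^*Q$, and $X_x\cap U=T^*\hreg/W$. Put
$$X''=U\cup X_x\cup X_y,\qquad Y'=Y\sminus\pi(X\sminus X''),\qquad X'=\pi^{-1}(Y')\subset X''.$$
All these open sets are $T$-stable.

\begin{lemma}\label{codim}
The complement of $U\cup X_x$ in $X$ has codimension $\ge2$. The complement of $Y'$ in $Y$ has codimension $\ge3$.
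\end{lemma}

\begin{proof}
The irreducible divisor $X\sminus U$ meets $X_x$, which gives the first claim. The set $Y\sminus U$ is irreducible of codimension $2$, so it remains to see that it meets $Y'$. Take a cycle $2z_1+z_2+\dots+z_{n-1}$, where the $z_i$ have distinct first coordinates and distinct second coordinates. Any subscheme with this cycle is embedded by one of the two coordinate projections, so it lies in $X_x\cup X_y$.
\end{proof}

\subsection{A vanishing theorem.}
The Grauert--Riemenschneider theorem is not available in small characteristic. We use the following substitute.

\begin{prop}\label{vanishing}
For every $p$, one has $H^i(X,\oo_X)=0$ for $i>0$.
\end{prop}

\begin{proof}
Write $H_G$ for cohomology on the quotient stack by $G$. On $\BV^s$, the Koszul complex of $\mu$ resolves $\oo_{\mathfrak M}$. It therefore suffices to prove
\begin{equation}\label{koszul}
H^j_G(\BV^s,\wedge^i\g\otimes\oo)=0\quad\text{for }j>i.
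\end{equation}

{\em Step 1: we may replace $\BV^s$ by $\BV$.}
The complement of $\BV^s$ is stratified by the sets $\Sigma_d$, $0\le d<n$, on which $v$ generates a subspace of dimension $d$ under $A$ and $B$. We show that the cohomology with supports in each stratum vanishes.

Let $P\subset G$ be the stabilizer of $\k^d$. Let $\gamma$ be the cocharacter that has weight $0$ on $\k^d$ and weight $-1$ on the standard complement, and let $\BV=\BV_{-1}\oplus\BV_0\oplus\BV_1$ be its weight decomposition. Along $\Sigma_d$ the subspaces generated by $v$ form a subbundle. Hence $\Sigma_d=G\times_P\Sigma$, where $\Sigma=\Omega\times\BV_1$ and $\Omega$ is open in $\BV_0$. So $\Sigma_d$ is smooth, of codimension
$$\dim\BV_{-1}-\dim G/P=(d+1)(n-d).$$
On $\Sigma$, its normal bundle $\CN$ is a quotient of $\BV_{-1}\otimes\oo$.

The only nonzero local cohomology sheaf of $\wedge^i\g\otimes\oo$ along $\Sigma_d$ has an exhaustive increasing filtration with quotients
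$$\CG_m=\wedge^i\g\otimes\det\CN\otimes(\Sym^m\CN^\vee)^\vee,\qquad m\ge0.$$
We have $H^\bullet_G(\Sigma_d,\CG_m)=H^\bullet_P(\Sigma,\CG_m)$. The $\gamma$-weights of $\wedge^i\g$ are at most $d(n-d)$, and $\det\CN$ contributes $-(d+1)(n-d)$. The last factor, and the functions on $\Sigma$, contribute weights $\le0$. Thus all weights of $H^\bullet(\Sigma,\CG_m)$ are negative.

Functions on the unipotent radical of $P$ also have weights $\le0$. By the Hochschild complex, the weights remain negative after taking cohomology of that radical. Since $\gamma$ is central in the Levi quotient, it follows that $H^\bullet_P(\Sigma,\CG_m)=0$.

{\em Step 2.}
The modules $\Sym^m\g$ and $\k[\BV]$ have good filtrations \cite{Do2}. Modules with good filtrations are closed under tensor products and have no higher $G$-cohomology \cite[II.4.13, II.4.21]{Ja}. We claim that for any such module $K$ one has $H^j(G,\wedge^i\g\otimes K)=0$ for $j>i$. This is clear for $i=0$. For $i>0$, tensor the exact Koszul complex
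$$0\to\wedge^i\g\to\wedge^{i-1}\g\otimes\Sym^1\g\to\dots\to\Sym^i\g\to0$$
with $K$. By induction, the term $\wedge^{i-m}\g\otimes\Sym^m\g\otimes K$ has cohomology in degrees $\le i-m$, for $m\ge1$. The claim follows. Taking $K=\k[\BV]$ gives \eqref{koszul}.
\end{proof}

\section{The Harish-Chandra isomorphism}

\subsection{The sheaf $\az_\hbar$.}
Represent $c\in\BF_p$ by an integer. Each $z\in\g$ defines a vector field on $\EE$. Let $\chi$ be the integer multiple of the trace such that $z(\mathbf s^{-1-c})=\chi(z)\,\mathbf s^{-1-c}$.

Divide $\D_\hbar(\EE)$ by the left ideal generated by all $\hbar z-\hbar\chi(z)$, and then by $\hbar$-torsion. Through the $p$-center, the quotient is a sheaf on $\BA^1\times\mu^{-1}(0)\tw$. Restrict it to $\BA^1\times\mathfrak M\tw$, push it forward to
$$\CX=\BA^1\times X\tw,$$
and take $G$-invariants. Call the result $\az_\hbar$. It is $T$-equivariant, the degrees of $A,B,v,\check v$ being $(1,0),(0,1),(0,0),(1,1)$.

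By \S\S\ref{nakajima}, \ref{opens}, the Basic Assumptions of \cite[\S4.1]{BFG} hold. We use the following result, in which $p$ is arbitrary.

\begin{prop}[{\cite[Theorem 4.1.4(i) and \S4.3]{BFG}}]\label{bfg}
The sheaf $\az_\hbar$ is a coherent locally free sheaf of $\oo_\CX$-algebras, with $\az_\hbar/\hbar\az_\hbar=\mathrm{Fr}_*\oo_X$. Its specialization $\az_c$ is an Azumaya algebra of degree $p^n$ on $X\tw$.
\end{prop}

We identify $\mathrm{Fr}_*\oo_X$-modules with $\oo_X$-modules. For an open set $\Omega\subset X$, the words ``over $\Omega$'' refer to $\BA^1\times\Omega\tw$, to $\Omega\tw$, or to its preimage in $\wh X_\zeta$, according to the context.

Since $\EE^\circ=G\times Q$, over $X_x$ the algebra $\az_\hbar$ is $\D_\hbar(Q)$, with its standard $p$-center. The Fourier automorphism $F$ of $\D_\hbar(\EE)$ sends $A\mapsto B$, $B\mapsto-A$ and fixes $v,\check v$. It commutes with $G$, and it fixes the elements $\hbar z$ because $\tr(\operatorname{ad}z)=0$. Hence it acts on $\az_\hbar$. This action covers the automorphism of $X\tw$ induced by a rotation of the plane, which exchanges $X_x\tw$ and $X_y\tw$.

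\begin{rem}\label{normalization}
Our labelling of $\az_c$ agrees with \cite{GGS}. The reduction built from $\mathbf s^c$, as in \cite{BFG}, is our $\az_{-1-c}$. The conditions in Corollary \ref{spherical} are invariant under $c\mapsto-1-c$, so they apply in either labelling.
\hfill$\lozenge$
\end{rem}

\subsection{Global sections.}
Restriction to $\EE^\circ$, followed by reduction, defines the radial part map $\Psi:\D_\hbar(\EE)^G\to\D_\hbar(Q)\subset\D_\hbar(\hreg)$ over any base ring. We use the following known fact. Over $\BC$ and at $\hbar=1$, the image of $\Psi$ is $\sB_c$, and its kernel consists of the invariants in the left ideal generated by all $z-\chi(z)$. See \cite{EG}, \cite{GG} and, for this normalization, \cite[Theorem 2.8 and Appendix]{GGS}.

\begin{prop}\label{hc}
For every $p$ and $c\in\BF_p$, restriction to $X_x$ gives an isomorphism $\Gamma(\CX,\az_\hbar)\cong\sB_\hbar$ that commutes with $F$.
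\end{prop}

\begin{proof}
The orbit sums $f$ of monomials form a basis of $\Z[V]^W$. They are the coefficients of $\prod_i\big(\sum_{a,b}t_{ab}x_i^ay_i^b\big)$, where the $t_{ab}$ are indeterminates. Thus $f$ is the restriction to diagonal matrices of a coefficient of $\det\big(\sum t_{ab}A^aB^b\big)$. Normal ordering turns this coefficient into a bihomogeneous element $u_f\in\D_\hbar(\EE)^G$, defined over $\Z$. The symbol of $\Psi(u_f)$ is $f$.

An element of the complex algebra $\sB_c$ that has integral coefficients in $\D(\hreg)$ belongs to the integral form of $\sB_c$. Indeed, its symbol lies in $\BC[V]^W\cap\Z[V][\delta^{-1}]=\Z[V]^W$, so we may lower its order by subtracting an element of the integral form. Consequently the elements $\Psi(u_f)$ lie in the algebra $\sB_\hbar$ over $\Z$, and form a $\Z[\hbar]$-basis of it.

Over $\BC$ the kernel of $\Psi$ is $F$-stable. We have $\Psi(\tr A^j)=\sum x_i^j$. Also $\Psi(\tr B^j)=\sum y_i^j$, since the difference is an element of $\sB_c$ of Euler degree $-j$ and order $<j$. These elements generate $\sB_c$, because the Poisson brackets of their symbols give all polarized power sums. Hence $\Psi F=F\Psi$ over $\BC$. It follows that $\Psi(Fu_f)=F\Psi(u_f)$ over $\Z$.

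Now pass to $\k$. The $u_f$ define sections of $\az_\hbar$ whose reductions modulo $\hbar$ form a basis of $\k[X]=\k[V]^W$. By induction on the degree, they form a $\k[\hbar]$-basis of $\Gamma(\CX,\az_\hbar)$. Restriction to $X_x$ sends them to the basis $\Psi(u_f)$ of $\sB_\hbar$.
\end{proof}

In particular, $Z=\k[Y\tw]$ is a central subalgebra of $\sB_c$. Restriction to $X_x\cap U$ shows that
\begin{equation}\label{center}
Z=\k[x_1^p,\dots,x_n^p,\partial_1^p,\dots,\partial_n^p]^W\quad\text{inside }\D(\hreg).
\end{equation}

\section{Azumaya algebras on the Hilbert scheme}\label{azumaya}

\subsection{The construction.}
Let $E\ne0$ be a Young permutation module. Let $\CR^\circ(E)$ be the quotient of $\sM_\hbar(E)\otimes_{\sB_\hbar}\az_\hbar$ by its $\oo_\CX$-torsion. Define sheaves on $\CX$ and on $X$ by
$$\CR_\hbar(E)=\CR^\circ(E)^{\vee\vee},\qquad \CP(E)=\big(\pi^*\ol\sM(E)\big)^{\vee\vee},$$
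where duals are taken over the structure sheaves. Both are $T$-equivariant and additive in $E$. The first is an $\sS_\hbar(E)$-$\az_\hbar$-bimodule. Put $\as_c(E)=\eend_{\az_c}(\CR_c(E))$.

\begin{theorem}\label{sections}
For every $p$ and $c\in\BF_p$, the sheaf $\as_c(E)$ is an Azumaya algebra of degree $p^n\dim E$, Morita equivalent to $\az_c$. It has no higher cohomology, and the natural map $\sS_c(E)\to\Gamma(X\tw,\as_c(E))$ is an isomorphism.
\end{theorem}

The proof occupies the rest of this section. The sheaves $\CP(E)$ and $\eend\,\CP(E)$ are torsion free, and their sections over $U$ are the spaces \eqref{bars}. Therefore
\begin{equation}\label{classical}
\Gamma(X,\CP(E))=\Gamma(X',\CP(E))=\ol\sM(E),\qquad \End\CP(E)=\ol\sS(E).
\end{equation}

\subsection{Two lemmas.}
Put $\sP(E)=\Hom_W(E,\k[\h])$. This is a free $\k[Q]$-module of rank $\dim E$, because the invariants of a Young subgroup in $\k[\h]$ form a polynomial ring.

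\begin{lemma}\label{charts}
{\sf(i)} Over $U$, the sheaf $\CR^\circ(E)$ is the localization of $\sM_\hbar(E)$.

{\sf(ii)} Over $X_x$, one has $\CR^\circ(E)=\sP(E)\otimes_{\k[Q]}\D_\hbar(Q)$ and $\CP(E)=\sP(E)\otimes_{\k[Q]}\oo$.

{\sf(iii)} Over $X''$, one has $\CR^\circ(E)/\hbar=\CP(E)$, and this is a vector bundle of rank $\dim E$.
\end{lemma}

\begin{proof}
The module $\sM_\hbar(E)$ is finitely generated and torsion free over $Z[\hbar]$. Indeed, it is graded and free over $\k[\hbar]$, and $\ol\sM(E)$ has these two properties over $Z$. Since $\pi$ is an isomorphism over $U$, Proposition \ref{hc} gives (i).

By Lemma \ref{transfer}, we have $\sP(E)\subset\sM_\hbar(E)\subset\sP(E)\otimes_{\k[Q]}\D_\hbar(Q)$. So multiplication gives a surjection
$$\sM_\hbar(E)\otimes_{\sB_\hbar}\D_\hbar(Q)\longrightarrow\sP(E)\otimes_{\k[Q]}\D_\hbar(Q).$$
Both sides have generic rank $p^{2n}\dim E$ over $\oo_\CX$, and the target is torsion free. This proves the first formula in (ii).

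Thus $\CR^\circ(E)/\hbar$ is a vector bundle of rank $\dim E$ on $U$ and on $X_x$. By Proposition \ref{hc}, the automorphism $F$ acts on $\CR^\circ(E)$, so the same is true on $X_y$. This bundle is a quotient of $\pi^*\ol\sM(E)$, which has the same generic rank. Hence it equals $\CP(E)$ on $X''$. This proves (iii) and the rest of (ii).
\end{proof}

The scheme $\CX$ is projective over $\Spec Z[\hbar]$, and $Z[\hbar]$ is positively graded by total degree. Hence every nonempty closed $T$-stable subset of $\CX$ meets the fiber over the origin. Also, the cohomology groups of a $T$-equivariant coherent sheaf are bounded below in total degree. Such a group vanishes if $\hbar$ acts surjectively on it. We shall need the graded form of Grothendieck's existence theorem.

\begin{lemma}\label{existence}
The functor $\CG\mapsto(\CG/\hbar^m)_{m\ge1}$ is an equivalence from $T$-equivariant vector bundles on $\CX$ to compatible systems of $T$-equivariant vector bundles on the subschemes $\{\hbar^m=0\}$.
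\end{lemma}

\begin{proof}
The groups $H^0(\CG)$ and $H^1(\CG)$ are bounded below. So in each fixed degree, $H^0(\CG)\to H^0(\CG/\hbar^m)$ is bijective for $m\gg0$. This gives full faithfulness.

Let $(\CG_m)$ be a compatible system. After twisting by an equivariant ample line bundle, we may assume that $\CG_1$ is generated by its sections and has $H^1=0$. Homogeneous generators then lift compatibly to all $\CG_m$. Repeating this for the kernels, we present $(\CG_m)$ as the cokernel of a map between systems that come from $\CX$. This map comes from $\CX$ as well. Its cokernel is locally free along $\hbar=0$, hence everywhere.
\end{proof}

\subsection{Quantization.}
We say that $N$ is {\em good} if $\CP(E_N)$ is a vector bundle and $H^i(X,\eend\,\CP(E_N))=0$ for $i>0$. Since $\CP(E_1)=\oo_X$, the number $1$ is good by Proposition \ref{vanishing}.

\begin{prop}\label{quantize}
If $N$ is good, then Theorem \ref{sections} holds for $E=E_N$ and all $c\in\BF_p$.
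\end{prop}

\begin{proof}
We omit $E$ from the notation for sheaves. The trivial module is a summand of $E$, so $\CP$ is a summand of $\eend\,\CP$ and has no higher cohomology.

{\em Step 1.} The canonical bundle of $X$ is trivial, and $\eend\,\CP$ is self-dual with no higher direct images. By Grothendieck duality, $\pi_*\eend\,\CP$ is a maximal Cohen--Macaulay sheaf on $Y$. Lemma \ref{codim} now gives
\begin{equation}\label{h1}
H^1(X',\eend\,\CP)=H^2_{Y\sminus Y'}(Y,\pi_*\eend\,\CP)=0.
\end{equation}

{\em Step 2.} We construct compatible $T$-equivariant locally projective right $\az_\hbar/\hbar^m$-modules $\CF_m$ on $X$, with $\CF_1=\CP$, together with compatible equivariant isomorphisms
$$\phi_m:\CF_m|_{X'}\cong(\CR^\circ/\hbar^m)|_{X'}.$$
The right hand side is locally projective, by Lemma \ref{charts}(iii) and because $\CR^\circ$ has no $\hbar$-torsion. The same lemma provides $\phi_1$.

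Suppose that $\CF_m$ and $\phi_m$ are given. Cover $X$ and $X'$ by $T$-stable affine open sets. On each of these, $\CF_m$ is a graded projective module, so it lifts modulo $\hbar^{m+1}$, uniquely up to isomorphism. The automorphisms of a lift form a weight space in the sections of $\eend\,\CP$. Hence the obstruction to a global lift $\CF_{m+1}$ lies in $H^2(X,\eend\,\CP)=0$. The obstruction to lifting $\phi_m$ lies in the group \eqref{h1}, which also vanishes.

By Lemma \ref{existence}, the system $(\CF_m)$ comes from a vector bundle $\CF$ on $\CX$ with a right $\az_\hbar$-action. It is locally projective over $\az_\hbar$ along $\hbar=0$, hence everywhere. The sheaves $\CF$ and $\eend_{\az_\hbar}\CF$ have no higher cohomology, since their reductions modulo $\hbar$ have none.

{\em Step 3: $\CF=\CR_\hbar$.} Consider the maps of graded $\sB_\hbar$-modules
$$\Gamma(\CX,\CF)/\hbar^m\longrightarrow\Gamma(X',\CF_m)\cong\Gamma(X',\CR^\circ/\hbar^m)\longleftarrow\sM_\hbar(E)/\hbar^m.$$
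For $m=1$ they are bijective, by \eqref{classical} and the vanishing of $H^1(\CX,\CF)$. The five lemma then shows that they are bijective for all $m$. Passing to the limit in each degree, we get $\Gamma(\CX,\CF)\cong\sM_\hbar(E)$.

This gives a map $\CR^\circ\to\CF$. It is an isomorphism over $U$, and is therefore injective. Over $X_x$ it is surjective modulo $\hbar$, by Lemma \ref{charts}. So it is surjective there, by the graded Nakayama lemma for the second grading. By Lemma \ref{codim}, $\CF$ is the double dual of $\CR^\circ$.

{\em Step 4.} The map $\sS_\hbar(E)\to\End_{\az_\hbar}(\CF)$ is a map of graded $\k[\hbar]$-modules that are torsion free and bounded below. Modulo $\hbar$ it is the isomorphism $\ol\sS(E)=\End\CP$ of \eqref{classical}. Hence it is an isomorphism. Now specialize to $\hbar=1$. The sheaf $\CR_c$ is a locally projective $\az_c$-module of rank $p^{2n}\dim E$ over $\oo$, and all the assertions follow.
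\end{proof}

\subsection{Splitting.}
The next argument uses a standard \'etale splitting of the Weyl algebra, cf.\ \cite{BMR}, \cite{OV}. The point is that this splitting extends across the exceptional divisor.

\begin{prop}\label{split}
If $N$ is good, then $\as_0(E_N)$ splits on every $\wh X_\zeta$, and $pN$ is good.
\end{prop}

\begin{proof}
Here $c=0$ and $\hbar=1$, so $\hh_0=\D(\h)\#W$. Put $E=E_N$, and let $\as$ be the pull-back of $\as_0(E)$ to the regular scheme $\wh X=\wh X_\zeta$. Let $\CV$ be the pull-back to $\wh X$ of $\CP(E_{pN})\tw$. It is reflexive, and its rank $(pN)^n$ equals the degree of $\as$. We shall make $\as$ act on $\CV$.

{\em Step 1: the action over $U$.}
Let $\xi_i=x_i^p$ and $\eta_i=y_i^p$ be the coordinates on $V\tw$. Put $\wh C=\k[V\tw]\otimes_Z\wh Z_\zeta$. On the plane with coordinates $\xi,\eta$, consider the equation
$$\xi^{p-1}\theta^p-\theta=\eta.$$
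By Hensel's lemma it has a solution $\theta$ on the formal neighborhood of the support of $\zeta$. Let $\theta_i\in\wh C$ be the pull-back of $\theta$ from the $i$-th factor. Let $y_i$ act on $\k[\h]\otimes_{\k[\h\tw]}\wh C$ by the $\wh C$-linear operator $\partial_i+x_i^{p-1}\theta_i$. This defines an $\hh_0$-module. By Jacobson's formula, $y_i^p$ acts as $\xi_i^{p-1}\theta_i^p-\theta_i=\eta_i$. In view of \eqref{center}, the algebra $Z$ acts in the natural way.

We have $\k[\h]\cong E_p^*\otimes\k[\h\tw]$ equivariantly, and $E\otimes E_p=E_{pN}$. So $\sS_0(E)\otimes_Z\wh Z_\zeta$ acts on
$$\Hom_W\big(E,\k[\h]\otimes_{\k[\h\tw]}\wh C\big)=\Hom_W(E_{pN},\wh C).$$
Localizing, we get an action of $\as$ on $\CV$ over $U$.

{\em Step 2: the action over $X_x$.}
Let $O\subset O'$ be the rings of functions of $\wh X$ over $X_x$ and over $X_x\cap U$. In this step, unmarked tensor products are over $\k[Q\tw]$. We have $\wh C\otimes_{\wh Z_\zeta}O'=\k[\h\tw]\otimes O'$. By Lemma \ref{charts}(ii), the sections of $\CV$ over $X_x$ form the submodule
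$$\sP(E)\otimes O\ \subset\ \sP(E)\otimes O'=\Hom_W(E,\k[\h]\otimes O').$$
On $\k[\h]\otimes O'$, the action of Step 1 is given by the $O'$-linear connection $d+\omega$, where $\omega=\sum_ix_i^{p-1}\theta_i\,dx_i$.

Apply Lemma \ref{charts}(ii) to the module $\k[W/S_{n-1}]$. It shows that $\theta_1\in\wh C^{S_{n-1}}$ lies in $\k[\h\tw]^{S_{n-1}}\otimes O$. This $O$-module has basis $1,\xi_1,\dots,\xi_1^{n-1}$. By symmetry, there are $g_j\in O$ such that $\theta_i=\sum_jg_j\xi_i^j$ for all $i$. Therefore
$$\omega=\sum\nolimits_jg_j\,\omega_{pj+p-1},\qquad\text{where }\ \omega_m=\sum\nolimits_ix_i^m\,dx_i.$$
Each $\omega_m$ is a regular $1$-form on $Q$, because $\sum_m\omega_mt^{m+1}=-d\log\prod_i(1-tx_i)$.

By Lemma \ref{charts}(ii) again, over $X_x$ the algebra $\as_0(E)$ consists of the differential operators on the free $\k[Q]$-module $\sP(E)$. Choose a basis of $\sP(E)$. This algebra is then generated by $\End_{\k[Q]}\sP(E)$ and by the operators $\nabla_\upsilon$ of differentiation along vector fields $\upsilon$ on $Q$. The former act on $\sP(E)\otimes O'$ through the first factor. The latter act as $\nabla_\upsilon\otimes1+\langle\omega,\upsilon\rangle$, and we have just seen that $\langle\omega,\upsilon\rangle\in\k[Q]\otimes O$. All of them preserve $\sP(E)\otimes O$.

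{\em Step 3.}
Thus $\as$ acts on $\CV$ over $U\cup X_x$. By Lemma \ref{codim} and reflexivity, the action extends to $\wh X$. \'Etale locally, $\as$ is the algebra of matrices of size $\operatorname{rk}\CV$. So $\CV$ is \'etale locally a sum of copies of a reflexive sheaf of rank one. On a regular scheme such a sheaf is invertible. Hence $\CV$ is a vector bundle and $\as=\eend\,\CV$. By Proposition \ref{quantize} and flat base change, $\eend\,\CV$ has no higher cohomology.

Now take $\zeta=0$. We find that $\CP(E_{pN})$ is locally free along $\pi^{-1}(0)$, hence everywhere by $T$-equivariance. For $i>0$, the finitely generated graded module $H^i(X,\eend\,\CP(E_{pN}))$ has zero completion at the origin, so it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{sections}.}
By Propositions \ref{vanishing} and \ref{split}, every power of $p$ is good. So the theorem holds for $E_N$ with $N=p^r\ge n$, by Proposition \ref{quantize}. It then holds for a finite sum of copies of $E_N$, by passing to matrix algebras. It holds for any nonzero direct summand of such a sum, by cutting with an idempotent. This covers all Young permutation modules.\qed

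\section{Aspherical parameters}\label{aspherical}

\subsection{The statement.}
In this section $N<n$. Put $\sS=\sS_{c,n}$, and let $\epsilon\in\sS$ be the idempotent given by the coordinate projection $E_n\to E_N$. Thus $\epsilon\sS\epsilon=\sS_{c,N}$.

\begin{theorem}\label{morita}
One has $\sS\epsilon\sS=\sS$ if and only if condition {\sf(c)} of Theorem \ref{main2} holds.
\end{theorem}

For a partition $\lambda$ of $n$, let $\tau_\lambda$ be the corresponding irreducible complex $W$-module. For $c\in\BC$, let $\Delta_c(\lambda)=\BC[\h]\otimes\tau_\lambda$ be the standard module and $L_c(\lambda)$ its simple quotient. We use three facts about category $\oo$ over $\BC$.

\begin{itemize}
\item[(O1)] If $L_c(\rho)$ is a composition factor of a proper submodule of $\Delta_c(\lambda)$, then $c$ is rational with denominator $\le n$, see \cite[\S3.8]{BE}. Moreover, $\rho$ and $\lambda$ are comparable in the dominance order. For $c>0$ this is \cite[Theorem 1.2]{DG} with $r=1$; for $c<0$, twist by the sign character.
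\item[(O2)] Let $a\ge1$ and $b\ge2$ be coprime. The Cherednik algebra of the reflection representation of $S_b$, with parameter $a/b$, has a finite dimensional module on which a permutation with $m$ cycles has trace $a^{m-1}$ \cite{BEG}.
\item[(O3)] Let $b\le n$, and let $L'\ne0$ be a finite dimensional module over the Cherednik algebra of the reflection representation of $S_b$. Its parabolic induction is a nonzero object of category $\oo$ for $W$, with the same parameter. As a $W$-module, it embeds in a product of copies of $\operatorname{Ind}_{S_b}^WL'$ \cite[\S\S3.5, 3.8]{BE}.
\end{itemize}

\subsection{Reduction to graded modules.}
By Theorem \ref{sections}, the algebra $\sS$ is finite over its central subalgebra $Z$.

\begin{lemma}\label{graded}
If $\sS\epsilon\sS\ne\sS$, then $\epsilon$ kills a nonzero finite dimensional $\sS$-module that is graded for the Euler grading.
\end{lemma}

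\begin{proof}
Let $\Xi\subset Y\tw$ be the support of $\sS/\sS\epsilon\sS$, a nonempty closed set. It suffices to show that $0\in\Xi$, for then the fiber of $\sS/\sS\epsilon\sS$ at $0$ is the required module.

An automorphism of $\hh_c$ that fixes $W$ acts compatibly on $\sS$, $\sM_c(E_n)$ and $\sB_c$, and it fixes $\epsilon$. The copies of $Z$ in $\sS$ and in $\sB_c$ act in the same way on the faithful $\sS$-module $\sM_c(E_n)$. So if the automorphism preserves $Z\subset\sB_c$, the induced automorphism of $Y\tw$ preserves $\Xi$.

We apply this to the Euler torus, to $F$, and to the automorphisms $y_i\mapsto y_i+g(x_i^p)$ with $g\in\k[t]$. The last ones come from the substitution $\partial_i\mapsto\partial_i+g(x_i^p)$. By Proposition \ref{hc} and \eqref{center}, the set $\Xi$ is stable under the following transformations of the plane:
$$(\xi,\eta)\mapsto(s\xi,s^{-1}\eta),\qquad(\xi,\eta)\mapsto(\eta,-\xi),\qquad(\xi,\eta)\mapsto(\xi,\eta+g(\xi)^p).$$

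Take a cycle in $\Xi$. Apply the third map with $g$ a general linear polynomial, and then the second map. The distinct points of the cycle now have distinct first coordinates. By interpolation, a map of the third kind moves all of them to the axis $\eta=0$. Finally, apply the first map and let $s\to0$.
\end{proof}

\subsection{A polynomial attached to a partition.}
The subalgebra $\sS^0=\End_W(E_n)^{\mathrm{opp}}$ of $\sS$ is the classical Schur algebra. Its modules are the polynomial representations of $GL_n$ of degree $n$. Let $1_\lambda\in\sS^0$ denote the weight idempotents.

Fix a partition $\lambda$ of $n$, and identify $\{1,\dots,n\}$ with its set of boxes. Number the rows $0,1,2,\dots$, and put
$$r(\lambda)=\sum\nolimits_i\row(i),\qquad d_i=\lfloor\row(i)/N\rfloor,\qquad |d|=\sum\nolimits_id_i.$$
For $0\le j<N$, let $\nu_j$ be the number of boxes whose row is congruent to $j$ modulo $N$. Let $W_\lambda\subset W_\nu$ be the Young subgroups that preserve the function $\row$, respectively its class modulo $N$.

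We have $1_\nu\sS1_\lambda=(\hh_c\otimes_{W_\lambda}R)^{W_\nu}$, and similarly with $\lambda$ and $\nu$ exchanged. So we can define
$$\alpha=\sum\nolimits_{w\in W_\nu/W_\lambda}w\,x^d\ \in1_\nu\sS1_\lambda,\qquad\beta=y^d\ \in1_\lambda\sS1_\nu.$$
These elements make sense over any ring $R$, and $\epsilon\alpha=\alpha$.

\begin{lemma}\label{poly}
There is a polynomial $\Pi_\lambda\in\Z[\mathbf c]$ with the following property. Let $R$ be $\k$ or $\BC$, and $c\in R$. Let $L$ be a graded $\sS$-module, and let $\ell$ be a highest weight vector of weight $\lambda$ for $GL_n$ in the component of $L$ of lowest degree. Then $\beta\alpha\ell=\Pi_\lambda(c)\,\ell$.
\end{lemma}

\begin{proof}
Work first over $R=\Z[\mathbf c]$. Let $\sS_{<0}$ be the span of the elements of negative Euler degree. For $m>0$, let $E'=R[y]_m\otimes E_n$, where $R[y]_m$ is the component of degree $m$. We claim that the summand $\Hom_W(E_n,R[x]\otimes E')$ of \eqref{pbw} lies in $\sS\cdot\sS_{<0}$. Indeed, each of its elements factors as
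$$\hh_c\otimes_WE_n\longrightarrow\hh_c\otimes_WE'\longrightarrow\hh_c\otimes_WE_n,$$
where the second map is multiplication and has degree $-m$. The claim follows because $E'$ is a direct summand of a finite sum of copies of $E_n$.

The element $\beta\alpha$ has degree zero. So it is congruent modulo $\sS\cdot\sS_{<0}$ to some $\sigma\in1_\lambda\sS^01_\lambda$. Let $\Pi_\lambda$ be the scalar by which $\sigma$ acts on the highest weight line of the Weyl module of highest weight $\lambda$ over $\Z[\mathbf c]$.

Now specialize. The vector $\ell$ is killed by $\sS_{<0}$. It is also the image of the generator of the Weyl module under a homomorphism, by the universal property of that module \cite[II.2.13]{Ja}. Hence $\beta\alpha\ell=\sigma\ell=\Pi_\lambda(c)\ell$.
\end{proof}

\begin{prop}\label{roots}
There are positive integers $a_j,b_j$ with $Na_j<b_j\le n$ such that
$$\Pi_\lambda(\mathbf c)=\prod\nolimits_id_i!\,\cdot\,\prod\nolimits_j\frac{a_j+b_j\mathbf c}{a_j}.$$
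\end{prop}

\begin{proof}
Work over $\BC$, and let $v$ span the line $\tau_\lambda^{W_\lambda}$. Put
$$f=\alpha v=\sum\nolimits_{w\in W_\nu/W_\lambda}w(x^d)\otimes wv\ \in\Delta_c(\lambda).$$
Lemma \ref{poly}, applied to $\Hom_W(E_n,\Delta_c(\lambda))$, gives $y^df=\Pi_\lambda(c)v$. The stabilizer of $x^d$ in $W_\nu$ is $W_\lambda$, so the monomials $w(x^d)$ are distinct. Thus $f\ne0$. At $c=0$ we have $y_i=\partial_i$, whence $\Pi_\lambda(0)=\prod d_i!$. It remains to show that each complex root of $\Pi_\lambda$ has the form $-a/b$ with $a\ge1$ and $Na<b\le n$.

Let $\rho$ be a partition of $n$. By Schur--Weyl duality, $\Hom_W(E_N,\Delta_c(\rho))$ is the value of the Schur functor of shape $\rho$ on $\BC^N\otimes\BC[t]$. Give the basis vector $e_j\otimes t^k$, $0\le j<N$, the label $j+Nk$. Then the dimension of $\Delta_c(\rho)^{W_\nu}$ in degree $q$ is the number of semistandard tableaux of shape $\rho$, with entries $\ge0$, such that $\nu_j$ entries are congruent to $j$ modulo $N$ for each $j$, and the sum of the entries is $Nq+\sum_jj\nu_j$.

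The sum of the entries of a semistandard tableau of shape $\rho$ is at least $r(\rho)$, with equality for only one tableau. Also $N|d|+\sum_jj\nu_j=r(\lambda)$. We draw two conclusions. First, $f$ spans $\Delta_c(\lambda)^{W_\nu}$ in degree $|d|$. Second,
\begin{equation}\label{ineq}
\Delta_c(\rho)^{W_\nu}\ne0\ \text{ in degree }|d|-m\quad\Longrightarrow\quad r(\lambda)-r(\rho)\ge Nm.
\end{equation}

Suppose now that $\Pi_\lambda(c)=0$. Consider the contravariant form on $\Delta_c(\lambda)$. It is $W$-invariant, and $x_i$ is adjoint to $y_i$. Hence
$$\langle f,f\rangle=[W_\nu:W_\lambda]\,\langle v,y^df\rangle=0.$$
By the first conclusion, $f$ lies in the kernel of the form, which is a proper submodule. So this kernel has a graded composition factor $L_c(\rho)$, with lowest degree $m\ge1$, that contains a nonzero $W_\nu$-invariant in degree $|d|$. By \eqref{ineq}, we get $r(\lambda)-r(\rho)\ge Nm>0$.

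The function $r$ is strictly decreasing for the dominance order. So (O1) shows that $\rho$ strictly dominates $\lambda$. For the transposed partitions, this gives $r(\rho')>r(\lambda')$.

The element $\sum_ix_iy_i-c\sum_{i<j}s_{ij}$ acts on the degree $q$ component of $\Delta_c(\lambda)$ by $q+c\,(r(\lambda)-r(\lambda'))$. Comparing its eigenvalues on the lowest component of our composition factor, we obtain
$$-c=\frac{m}{r(\lambda)-r(\rho)+r(\rho')-r(\lambda')}.$$
The denominator exceeds $Nm$, so $0<-c<1/N$. By (O1), the denominator of $c$ in lowest terms is at most $n$.
\end{proof}

\subsection{Proof of Theorem \ref{morita}.}
Note first that if $n>Np$, then condition (c) fails for $b=Np+1$ and some $a\in\{1,\dots,p\}$.

Suppose that (c) holds, so that $n\le Np$, and suppose that $\sS\epsilon\sS\ne\sS$. Let $L$ be a module given by Lemma \ref{graded}. Its lowest component contains a highest weight vector $\ell\ne0$, of some weight $\lambda$. We have $\alpha\ell\in\epsilon L=0$, so $\Pi_\lambda(c)=0$ in $\k$ by Lemma \ref{poly}. On the other hand, in Proposition \ref{roots} all the numbers $d_i$ and $a_j$ are less than $n/N\le p$. So that formula can be reduced modulo $p$, and by (c) it gives $\Pi_\lambda(c)\ne0$. This is a contradiction.

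Conversely, suppose that $a+bc=0$ in $\BF_p$, with $a\ge1$ and $Na<b\le n$. If $p$ divides $b$, then it divides $a$, so $n>Np$ and we may use the pair found above. We may therefore assume that $p\nmid b$, and then that $a,b$ are coprime. Thus $c$ is the reduction of $c_0=-a/b\in\Z_{(p)}$.

The sum of $a$ copies of the module in (O2) is isomorphic to $(\BC^a)^{\otimes b}$ as an $S_b$-module. So its constituents have at most $a$ rows. Twisting by the sign character gives a module with parameter $c_0$. Its constituents have at most $a$ columns, hence at least $b/a>N$ rows. By (O3) and the branching rule, there is a simple module $L_{c_0}(\lambda)$ all of whose $W$-constituents have more than $N$ rows. In other words, $\Hom_W(E_N,L_{c_0}(\lambda))=0$.

Let $L\subset L_{c_0}(\lambda)$ be generated by a nonzero vector of lowest degree, under the Cherednik algebra over $\Z_{(p)}$. Its graded components are free $\Z_{(p)}$-modules of finite rank. Hence $\Hom_W(E_n,L)$ is a nonzero free $\Z_{(p)}$-module. The algebra $\sS_{c_0,n}$ over $\Z_{(p)}$ acts on it, and $\epsilon$ acts by zero. Since this algebra commutes with base change, tensoring with $\k$ gives a nonzero $\sS$-module killed by $\epsilon$.\qed

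\section{The localization theorems}

\subsection{A criterion for equivalence.}
Define
$$\ah_c=\as_c(\k[W]),\qquad\as_{c,N}=\as_c(E_N).$$
Theorem \ref{sections} gives the degrees, the global sections and the cohomology vanishing stated in Theorems \ref{main1} and \ref{main2}. If $p>n$ and $\hh_c\e\hh_c=\hh_c$, then $\CR_c(\k[W])=\hh_c\e\otimes_{\sB_c}\az_c$. In that case we recover the construction of \cite[\S7.3]{BFG}, with right modules in place of left ones.

The following result applies to $X\tw$, by \S\S\ref{nakajima}, \ref{opens}.

\begin{prop}[{\cite[Proposition 2.2]{BK}}]\label{bk}
Let $\as$ be an Azumaya algebra on a smooth connected variety that has trivial canonical bundle and is proper over its affinization. Suppose that $\as$ has no higher cohomology and that $\Gamma(\as)$ has finite homological dimension. Then $\RG:D^b(\as\Mod)\to D^b(\Gamma(\as)\Mod)$ is an equivalence.
\end{prop}

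\subsection{Proof of Theorem \ref{main1}.}
Part (ii) follows from Propositions \ref{gldim}(ii) and \ref{bk}. The inverse of $\RG$ is its left adjoint, the localization functor. For an Azumaya algebra on a smooth variety, any two objects of the bounded derived category have only finitely many nonzero Ext groups. So (iii) follows from Proposition \ref{gldim}(iii).\qed

\subsection{Proof of Theorem \ref{main2} and Corollary \ref{spherical}.}
If $N\ge n$, all three conditions hold, by Propositions \ref{gldim}(i) and \ref{bk}.

Let $N<n$, and keep the notation of \S\ref{aspherical}. The Azumaya algebra $\as_{c,N}=\epsilon\as_{c,n}\epsilon$ is Morita equivalent to $\as_{c,n}$. By the case $N=n$, the functor in (a) is thereby identified with
$$D^b(\sS\Mod)\longrightarrow D^b(\epsilon\sS\epsilon\Mod),\qquad L\longmapsto\epsilon L.$$
This functor kills $\sS/\sS\epsilon\sS$, so (a) implies $\sS\epsilon\sS=\sS$. That equality makes $\sS_{c,N}$ Morita equivalent to $\sS$, so it implies (b). Proposition \ref{bk} shows that (b) implies (a). Finally, the equality is equivalent to (c), by Theorem \ref{morita}.

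Now take $N=1$. For $p<n$ we have seen that (c) fails. For $p=n$ it holds if $c\in\{0,-1\}$, and otherwise it fails for $b=p-1$ and $a\in\{1,\dots,p-2\}$ congruent to $c$. For $p>n$ it is the condition in Corollary \ref{spherical}(i). In this last case $\Hom_W(E_n,-)$ is an equivalence from $\hh_c$-modules to $\sS$-modules, and $\epsilon\Hom_W(E_n,L)=\e L$. So $\sS\epsilon\sS=\sS$ if and only if $\hh_c\e\hh_c=\hh_c$.\qed

\subsection{Proof of Theorem \ref{main3}.}
Let $\as$ be $\ah_c$ or $\as_{c,N}$. It is Morita equivalent to $\az_c$. Both $\az_c$ and $\az_0$ restrict to $\D(Q)$ over $X_x$. The Brauer group of a smooth variety injects into that of any dense open subset, so $\as$ and $\az_0$ have the same Brauer class. The algebra $\az_0$ splits on $\wh X_\zeta$ by Proposition \ref{split}, and hence so does $\as$.

Under the stated hypotheses, $\RG$ is an equivalence and $\Gamma(\as)$ has finite homological dimension. So the twists of $\as$ by all powers of an ample line bundle lie in the thick subcategory generated by $\as$. This remains true on the regular scheme $\wh X_\zeta$, where these twists generate the bounded derived category of $\as$-modules. By flat base change, that category is therefore equivalent to the category of perfect complexes over $\Gamma(\as)\otimes_Z\wh Z_\zeta$. This algebra again has finite homological dimension. Since $\as$ splits on $\wh X_\zeta$, the theorem follows.\qed

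\end{document}
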